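\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\red}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Atheorem}{Theorem A}
\newtheorem*{Btheorem}{Theorem B}
\newtheorem*{Ctheorem}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

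\title{A Belyi theorem for normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a germ of normal complex surface is defined over $\Qb$ if and only if it is a finite cover of $(\C^2,0)$ whose discriminant lies on the three smooth branches $v(v-u^n)(v-u^{n+1})=0$, for some $n$. Every sufficiently large $n$ then works, and the three branches may be replaced by one explicit branch of multiplicity four. No fixed curve works for all singularities. Without any arithmetic hypothesis, we show that every normal surface singularity has a finite projection whose discriminant is a sum of smooth binomial branches, with at most two compact edges in its Newton polygon. Among such projections, the initial Newton curve of the discriminant determines the singularity up to finitely many possibilities. The proofs combine the finite determinacy of plane curves with finite self-maps of the plane which are monomial to high order along prescribed branches.
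\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $(S,s)$ be a {\em normal surface singularity}, by which we mean a germ of normal complex analytic surface, possibly smooth. It admits many finite morphisms $\varphi=(f,g):(S,s)\to(\C^2,0)$. We say that $\varphi$ is {\em branched along} a germ of curve $C$ if $C$ contains the support of the discriminant divisor $\Delta_\varphi$. Then $(S,s)$ may be reconstructed from $C$ and from a finite permutation representation of the local fundamental group of its complement. All the continuous moduli of $(S,s)$ are therefore carried by $C$. How simple can $C$ be made by a good choice of $f$ and $g$?

For projective curves, the model answer is Belyi's theorem \cite{B 79}: a smooth projective complex curve is defined over $\Qb$ if and only if it is a cover of the projective line branched over three points. We prove its counterpart for surface singularities, in which the three points become three smooth branches. For $n\geq 1$ and for odd $l\geq 1$, consider the following germs of curves at the origin of $\C^2_{u,v}$:
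\[
 C_n:\ v\,(v-u^n)(v-u^{n+1})=0,\qquad\quad K_l:\ (u,v)=(t^4,\ t^{6l}+t^{6l+1}).
\]
Our main result is:

\begin{Atheorem}
For a normal surface singularity $(S,s)$, the following are equivalent:
\begin{enumerate}
\item $(S,s)$ is defined over $\Qb$.
\item For some $n$, there is a finite morphism $(S,s)\to(\C^2,0)$ branched along $C_n$.
\item There is such a morphism for every sufficiently large $n$.
\item For some odd $l$, there is a finite morphism $(S,s)\to(\C^2,0)$ branched along $K_l$.
\item There is such a morphism for every sufficiently large odd $l$.
\end{enumerate}
\end{Atheorem}

Any three smooth branches with pairwise intersection numbers $n,n,n+1$ form a curve isomorphic to $C_n$ (see Lemma \ref{lem:rigid}). Thus Theorem A recognizes an arithmetic property of $(S,s)$ from the {\em topological type} of a discriminant. It implies that every normal surface singularity over $\Qb$ occurs at the boundary of a finite \'etale cover of the moduli space $M_{0,5}$ (see Corollary \ref{cor:M05}), and that it is encoded, with its analytic structure, by an integer and three permutations (see Remark \ref{rem:dessins}). It implies also that every link of normal surface singularity is a cover of the $3$-sphere branched along an iterated torus knot (see Corollary \ref{cor:links}).

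Discriminants of finite morphisms have long been studied through discrete invariants, notably Teissier's {\em Jacobian Newton polygon} (see \cite{T 77}, \cite{LMW 01}, \cite{M 08}, \cite{G 12}). An invariant with moduli is the {\em initial Newton curve} of $\Delta_\varphi$, defined by the terms of an equation which lie on the compact faces of that polygon. Up to the action of $(\C^*)^2$, it depends only on the divisors of $f$ and $g$. This was proved by Gryszka, Gwo\'zdziewicz and Parusi\'nski \cite{GGP 22} for smooth sources, and by Garc\'{\i}a Barroso and Popescu-Pampu \cite{GBPP 24} for normal ones. The latter paper is our starting point. One would like to know how much of the moduli of $(S,s)$ this invariant can detect, since it discards all the higher order terms of the discriminant. We show that $f$ and $g$ may always be chosen so that nothing is lost. For a finite set $\Lambda\subset\C^*$, consider the curve
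\[
  C_{n,\Lambda}:\ v\,(v-u^n)\prod_{\lambda\in\Lambda}(v-\lambda u^{n+1})=0 .
\]
It is Newton non-degenerate, and its Newton polygon has at most two compact edges.

\begin{Btheorem}
Every normal surface singularity admits, for every sufficiently large $n$, a finite morphism to $(\C^2,0)$ branched along some curve $C_{n,\Lambda}$. If it is defined over an algebraically closed subfield $k$ of $\C$, then one may take $\Lambda\subset k^*$. Conversely, a normal surface singularity with a finite morphism branched along $C_{n,\Lambda}$, where $\Lambda\subset k^*$, is defined over $k$.
\end{Btheorem}

Among the morphisms of this kind, only finitely many have a given initial Newton curve (see Proposition \ref{prop:finite}).

Theorem A involves sequences of curves, where Belyi's theorem involves a single triple of points. This is unavoidable, and three is the least possible number of smooth branches:

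\begin{Ctheorem}
There is a sequence $(S_m)_{m\geq1}$ of normal surface singularities defined over $\Qb$ with the following properties:
\begin{enumerate}
\item For each germ of curve $C\subset(\C^2,0)$, only finitely many $S_m$ admit a finite morphism branched along $C$.
\item If $S_m$ admits a finite morphism branched along $C_{n,\Lambda}$, then $n\geq m$.
\item No $S_m$ admits a finite morphism branched along a union of two smooth branches.
\end{enumerate}
\end{Ctheorem}

Several two-dimensional versions of Belyi's theorem are known for {\em projective} surfaces. Paranjape \cite{P 02} proved that those defined over $\Qb$ are the covers of the projective plane branched along geometrically rigid divisors; his divisors are built from the equations of the surface, and he obtains no bound on their number of components. Gonz\'alez-Diez \cite{GD 08} gave a criterion in terms of Lefschetz pencils. Braungardt \cite{B 04} studied the question whether surfaces over $\Qb$ are birational to \'etale covers of moduli spaces of curves. In the local setting, the closest work that we know is Kulikov's \cite{K 19}, \cite{K 20}. He proved that the germs of finite morphisms of {\em smooth} surfaces branched along curves of type $ADE$ are rigid, and he related them to rational Belyi functions. Those curves are weighted homogeneous, so their covers carry an action of $\C^*$. To our knowledge, Theorems A, B and C are new.

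As Belyi did, we compose a given morphism with self-maps of the target. The new difficulty is that a branch is described by a power series rather than by a number. We overcome it by finite determinacy: before each self-map is applied, the curve may be perturbed to high order. It is therefore enough to build self-maps whose discriminants are {\em exactly} binomial, but which are only {\em approximately} monomial along the given branches. A first family of such maps removes the terms of the series one at a time. A second family folds the set of slopes of the Newton polygon until only two are left. Between two foldings we replace $(f,g)$ by a pair of powers $(f^b,g^a)$, which is the device called {\em Eudoxian} in \cite{GBPP 24} and traced there to \cite{G 12} and \cite{DM 14}. The method is purely local, and we claim nothing about projective surfaces.

\medskip
Each section opens with a short summary, and new symbols are $\boxed{\mathrm{framed}}$ where they are defined.

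In Section \ref{sec:background} we introduce the relation of {\em reduction} between plane curves, and in Section \ref{sec:perturb} we give a criterion for it. In Sections \ref{sec:smooth}, \ref{sec:binom} and \ref{sec:fold} we reduce an arbitrary curve successively to smooth branches, to binomial branches and to a curve $C_{n,\Lambda}$. Section \ref{sec:descent} treats the descent of the field of definition. Theorem B is proved in Section \ref{sec:thmB} and Theorem C in Section \ref{sec:thmC}. In Section \ref{sec:onebranch} we construct reductions to the branches $K_l$. Theorem A and its consequences are proved in Section \ref{sec:thmA}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on finite morphisms and their branch curves}
\label{sec:background}

In this section we set up our vocabulary and we recall how a finite morphism is recovered from its monodromy (see Theorem \ref{thm:GR}). Then we define the relation of reduction (see Definition \ref{def:reduces}), which turns our problem into one about plane curves.
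\medskip

A {\bf curve} is a germ of reduced curve in $(\C^2,0)$, possibly empty. We write $\boxed{Z(\eta)}$ for the {\em reduced} zero locus of a non-zero series $\eta\in\C\{u,v\}$. An {\bf arc} is a non-constant holomorphic germ $(\C,0)\to(\C^2,0)$, in the variable $t$. Its image is a branch. Its {\bf orders} are the orders in $t$ of its two coordinates.

Throughout, $\boxed{k}$ is an algebraically closed subfield of $\C$. We denote by $\boxed{k\{u\}}$ and $\boxed{k\{u,v\}}$ the rings of convergent series with coefficients in $k$.

Let $(S,s)$ be a normal surface singularity. A morphism $\varphi=(f,g):(S,s)\to(\C^2,0)$ is finite exactly when $\varphi^{-1}(0)=\{s\}$. Its {\bf critical divisor} is the divisor of $df\wedge dg$. Its {\bf discriminant divisor} $\boxed{\Delta_\varphi}$ is the direct image of the critical divisor. We say that $\varphi$ is {\bf branched along} a curve $C$ if $C$ contains the support $\boxed{|\Delta_\varphi|}$ of $\Delta_\varphi$.

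We use the extension theorem of Grauert and Remmert \cite{GR 58} (see also \cite[XII, 5.4]{SGA 1}):

\begin{theorem}\label{thm:GR}
Let $C$ be a nowhere dense closed analytic subset of a complex manifold $V$. Every finite unramified covering of $V\setminus C$ extends to a finite morphism $X\to V$, where $X$ is normal and the preimage of $C$ is nowhere dense. This extension is unique up to isomorphism.
\end{theorem}

Thus the finite morphisms from normal surface singularities which are branched along a non-empty curve $C$ correspond, up to isomorphisms of the source, to the conjugacy classes of subgroups of finite index of the local fundamental group of $\C^2\setminus C$. The link of the source is the associated cover of the $3$-sphere, branched along the link of $C$.

\begin{definition}\label{def:reduces}
A curve $\Gamma$ {\bf reduces to} a curve $\Gamma'$, written $\boxed{\Gamma\red\Gamma'}$, if there is a finite morphism $\psi:(\C^2,0)\to(\C^2,0)$ such that
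\[ \psi(\Gamma)\cup|\Delta_\psi|\subseteq\Gamma'. \]
\end{definition}

For instance, $\Gamma\red\Gamma'$ if an automorphism of $(\C^2,0)$ sends $\Gamma$ into $\Gamma'$.

\begin{proposition}\label{prop:compose}
If $(S,s)$ has a finite morphism branched along $\Gamma$ and if $\Gamma\red\Gamma'$, then it has one branched along $\Gamma'$. Moreover, the relation $\red$ is transitive.
\end{proposition}

\begin{proof}
By the chain rule, $|\Delta_{\psi\circ\varphi}|\subseteq\psi(|\Delta_\varphi|)\cup|\Delta_\psi|$. Both statements follow.
\end{proof}

\begin{definition}
A normal surface singularity is {\bf defined over $k$} if it is isomorphic to the analytic germ, at a $k$-point, of an algebraic variety over $k$. A curve is {\bf defined over $k$} if it is of the form $Z(\eta)$ with $\eta\in k\{u,v\}\setminus\{0\}$.
\end{definition}

\begin{lemma}\label{lem:start}
Assume that $k=\C$ or that $(S,s)$ is defined over $k$. Then $(S,s)$ has a finite morphism to $(\C^2,0)$ branched along a curve defined over $k$.
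\end{lemma}

\begin{proof}
If $k=\C$, any system of parameters of $\calo_{S,s}$ will do. Otherwise, $(S,s)$ is the germ of an irreducible affine surface $X$ over $k$ at a $k$-point. Noether normalization gives a finite $k$-morphism from $X$ to the affine plane, and after a translation it sends that point to the origin. As the characteristic is zero, it is \'etale above the complement of the zero locus of some $\eta\in k[u,v]\setminus\{0\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbing the branches of a plane curve}
\label{sec:perturb}

In this section we recall, with a proof, the classical finite determinacy of parametrized plane curves (see Proposition \ref{prop:det}). We deduce from it the criterion for reduction which drives the paper (see Corollary \ref{cor:crit}). We also check that the curves $C_n$ have no moduli.
\medskip

\begin{proposition}\label{prop:det}
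Let $\gamma_1,\dots,\gamma_r$ be arcs which normalize the distinct branches of a curve $\Gamma$. There is an integer $\boxed{c(\Gamma)}\geq 2$ with the following property. If $\gamma'_1,\dots,\gamma'_r$ are arcs with $\gamma_i'\equiv\gamma_i \bmod t^{c(\Gamma)}$ for all $i$, then some automorphism $\Phi$ of $(\C^2,0)$ satisfies $\Phi\circ\gamma_i=\gamma'_i$ for all $i$.
\end{proposition}

\begin{proof}
The arcs $\gamma_i$ embed the local ring $\calo$ of $\Gamma$ in its normalization $\overline{\calo}=\C\{t\}^r$. Let $\mathfrak m$ be the maximal ideal of $\calo$ and $\mathfrak c\subseteq\calo$ the conductor. Then $\mathfrak c\,\mathfrak m^2$ is an ideal of $\overline{\calo}$ with non-zero projection on each factor. Hence $t^c\,\overline{\calo}\subseteq\mathfrak c\,\mathfrak m^2\subseteq\mathfrak m^2$ for some $c\geq2$. If $\gamma'_i\equiv\gamma_i \bmod t^c$ for all $i$, there are therefore $P,Q\in(u,v)^2$ such that $\gamma_i'-\gamma_i=(P,Q)\circ\gamma_i$ for all $i$. Take $\Phi:=(u+P,v+Q)$.
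\end{proof}

\begin{corollary}\label{cor:crit}
Let $N\geq c(\Gamma)$, and let $\psi:(\C^2,0)\to(\C^2,0)$ be a finite morphism branched along a curve $\Gamma'$. Assume that each $\gamma_i$ is congruent modulo $t^N$ to an arc $\gamma'_i$ such that $\psi\circ\gamma'_i$ lies in $\Gamma'$. Then $\Gamma\red\Gamma'$.
\end{corollary}

\begin{proof}
Use the morphism $\psi\circ\Phi$, with $\Phi$ given by Proposition \ref{prop:det}.
\end{proof}

In all our applications of Corollary \ref{cor:crit}, the integer $N$ is chosen first. The morphism $\psi$ and the curve $\Gamma'$ are allowed to depend on it.

\begin{lemma}\label{lem:rigid}
Three smooth branches with pairwise intersection numbers $n,n,n+1$ form a curve isomorphic to $\boxed{C_n}:=Z(v(v-u^n)(v-u^{n+1}))$.
\end{lemma}

\begin{proof}
Choose coordinates in which the branches are $Z(v)$, $Z(v-h_1(u))$ and $Z(v-h_2(u))$, with $h_1,h_2$ of orders $n,n+1$. After dividing $v$ by the unit $h_1/u^n$, we have $h_1=u^n$ and $h_2=u^{n+1}\omega(u)$, where $\omega$ is a unit. The automorphism $(u\,\omega,v\,\omega^n)$ sends the curve to $C_n$.
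\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to smooth branches}
\label{sec:smooth}

In this section we reduce every curve to a union of graphs of polynomials and of the axis $Z(u)$ (see Proposition \ref{prop:smooth}). The argument is the first step of Belyi's proof, with $k\{u\}$ in the role of $\Q$. A similar use of it over function fields is noted at the end of \cite{P 02}.
\medskip

For a finite set $\calh\subset u\,k\{u\}$, put
\[ \boxed{\Gamma_\calh}:=Z(u)\cup\bigcup_{h\in\calh}Z(v-h(u)). \]
We normalize its branches by the arcs $(0,t)$ and $(t,h(t))$.

\begin{proposition}\label{prop:smooth}
Every curve defined over $k$ reduces to a curve $\Gamma_\calh$ with $\calh\subset u\,k[u]$.
\end{proposition}

\begin{proof}
By the Weierstrass preparation theorem, the given curve is contained in $Z(u)\cup Z(W)$, where $W$ is a Weierstrass polynomial in $v$. Its coefficients lie in $k\{u\}$, by uniqueness in the formal preparation theorem over $k$.

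Consider more generally a curve $\Gamma_\calh\cup Z(W)$, where $\calh\subset u\,k\{u\}$ and $W\in k\{u\}[v]$ is a Weierstrass polynomial of degree $d$. Assume that $d\geq2$. The morphism $\psi:=(u,W)$ is finite. It sends $Z(u)$ to $Z(u)$, $Z(W)$ to $Z(v)$, and the graph of $h\in\calh$ to the graph of $W(u,h(u))\in u\,k\{u\}$. Its critical locus is $Z(\partial_vW)$. Hence $|\Delta_\psi|=Z(W')$, where $W'$ is the characteristic polynomial of the multiplication by $W$ on the free $k\{u\}$-module $k\{u\}[v]/(\partial_vW)$. This is a Weierstrass polynomial of degree $d-1$ over $k\{u\}$. Therefore
\[ \Gamma_\calh\cup Z(W)\ \red\ \Gamma_{\calh'}\cup Z(W')\]
for a finite set $\calh'\subset u\,k\{u\}$. By induction we reach the case $d\leq1$, in which the whole curve is of the form $\Gamma_\calh$. Finally, by Proposition \ref{prop:det}, we may replace the elements of $\calh$ by truncations of sufficiently high order.
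\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to binomial branches}
\label{sec:binom}

In this section we reduce every curve to a {\em binomial arrangement} (see Definition \ref{def:arr} and Proposition \ref{prop:binom}). We remove the terms of the polynomials of Section \ref{sec:smooth} one after the other, by weighted homogeneous morphisms obtained from Hermite interpolation.
\medskip

\begin{definition}\label{def:arr}
A {\bf binomial branch} over $k$ is the image of an arc $(\alpha t^a,\beta t^b)$, with $\alpha,\beta\in k^*$ and $a,b\in\Z_{>0}$. Its {\bf slope} is $b/a$. A {\bf binomial arrangement} over $k$ is the union of $Z(uv)$ and of finitely many binomial branches over $k$.
\end{definition}

If $a$ and $b$ are coprime, a binomial branch of slope $b/a$ has an equation $u^b-\lambda v^a=0$ and a normalization $(t^a,\mu t^b)$, with $\lambda,\mu\in k^*$.

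\begin{proposition}\label{prop:binom}
Every curve defined over $k$ reduces to a binomial arrangement over $k$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:smooth}, we may start from $\Gamma_\calh$ with $\calh\subset u\,k[u]$. Define
\[ \boxed{\kappa(\calh)}:=\sum_{h\in\calh\setminus\{0\}}\big((\mbox{number of terms of }h)-1\big). \]
If $\kappa(\calh)=0$, then $\Gamma_\calh$ is contained in a binomial arrangement. Assume that $\kappa(\calh)>0$. It is enough to find $\calh'\subset u\,k[u]$ such that $\Gamma_\calh\red\Gamma_{\calh'}$ and $\kappa(\calh')<\kappa(\calh)$.

Let $m$ be the least order of an element of $\calh$ having at least two terms. The elements of order $<m$ are monomials. Each of the other elements, including $0$ if it belongs to $\calh$, may be written uniquely as
\begin{equation}\label{eq:h}
 h=u^m(\lambda_h+\epsilon_h(u)),\qquad \lambda_h\in k,\quad \epsilon_h\in u\,k[u].
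\end{equation}
Let $L\subset k$ be the set of these constants $\lambda_h$. Fix $N\geq c(\Gamma_\calh)$ and put $d:=N(|L|+1)$. By the Chinese remainder theorem, there is a polynomial $p\in k[z]$ such that
\begin{equation}\label{eq:hermite}
 \deg(p-z^d)<d-N,\qquad p(z)\equiv z-\lambda \ \bmod (z-\lambda)^N\quad\mbox{for all }\lambda\in L .
\end{equation}
Define
\[ P(u,v):=u^{md}\,p(v/u^m)\in k[u,v],\qquad \psi:=(u,P). \]
As $P(0,v)=v^d$, the morphism $\psi$ is finite and sends $Z(u)$ to $Z(u)$. We examine its discriminant and its effect on the two kinds of elements of $\calh$.

\medskip
$\bullet$ {\bf The discriminant.} The critical locus of $\psi$ consists of the graphs of $\xi u^m$, where $\xi$ runs through the roots of $p'$. Their images are the graphs of $p(\xi)u^{md}$, which are monomials over $k$ or zero.

\medskip
$\bullet$ {\bf The elements of the form \eqref{eq:h}.} By \eqref{eq:hermite}, the germ of $p$ at $\lambda_h$ has an inverse of the form $q(w)=\lambda_h+w+O(w^N)$. Put $h':=u^mq(\epsilon_h(u))$. Then
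\[ h'\equiv h\ \bmod u^N,\qquad P(u,h'(u))=u^{md}\epsilon_h(u). \]

\medskip
$\bullet$ {\bf The monomials of order $<m$.} By \eqref{eq:hermite}, we have $p(z)=z^d(1+O(z^{-N}))$ at infinity. Taking a $d$-th root and inverting it, we get a meromorphic germ $q_\infty(w)=w(1+O(w^{-N}))$ at infinity such that $p(q_\infty(w))=w^d$. The function $h/u^m$ has a pole at $u=0$, so we may put $h':=u^mq_\infty(h/u^m)$. Then $h'=h\cdot(1+O(u^N))$ is holomorphic, and
\[ h'\equiv h\ \bmod u^N,\qquad P(u,h'(u))=h(u)^d. \]

\medskip
Let $\calh'$ consist of all the polynomials $p(\xi)u^{md}$, $u^{md}\epsilon_h$ and $h^d$ just obtained. By Corollary \ref{cor:crit}, $\Gamma_\calh\red\Gamma_{\calh'}$. Only the polynomials $u^{md}\epsilon_h$ can contribute to $\kappa(\calh')$. Each of them has at most as many terms as $h$, and it has one term fewer when $h$ has order exactly $m$. By the choice of $m$, we get $\kappa(\calh')<\kappa(\calh)$.
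\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Folding the slopes of a binomial arrangement}
\label{sec:fold}

In this section we describe two operations on binomial arrangements. One of them rescales the slopes (see Lemma \ref{lem:dilate}), and the other one folds them around the slope $1$ (see Lemma \ref{lem:fold}). Alternating them, we reduce every arrangement to a curve $C_{n,\Lambda}$ (see Proposition \ref{prop:twoslopes}).
\medskip

\begin{lemma}\label{lem:dilate}
Let $r\in\Q_{>0}$. A binomial arrangement over $k$ with set of slopes $\Theta$ reduces to one with set of slopes $r\Theta$.
\end{lemma}

\begin{proof}
Write $r=a/b$ and use the morphism $(u^b,v^a)$, which is branched along $Z(uv)$.
\end{proof}

For $i,j,N\in\Z_{>0}$, consider the finite morphism
\[ \boxed{\psi_{i,j,N}}:=\left(\frac{i\,u^N+j\,v^N}{i+j},\ \ u^{iN}v^{jN}\right). \]
It is the composition of $(u^N,v^N)$ with a homogeneous form of Belyi's polynomial $z^i(1-z)^j$. Its Jacobian determinant is a non-zero constant times $u^{iN-1}v^{jN-1}(u^N-v^N)$. It sends both axes to $Z(v)$, and the lines $u^N=v^N$ to $Z(v-u^{i+j})$. Therefore:
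\begin{equation}\label{eq:discfold}
 \psi_{i,j,N}\big(Z(uv(u-v))\big)\cup|\Delta_{\psi_{i,j,N}}|\subseteq Z(v(v-u^{i+j})).
\end{equation}
Its effect on slopes is described by the function
\[
 \boxed{\sigma_{i,j}}(\theta):=\begin{cases} i+j\theta&\mbox{if }\theta\geq1,\\ i/\theta+j&\mbox{if }\theta\leq1.\end{cases}
\]

\begin{lemma}\label{lem:fold}
Let $\cala$ be a binomial arrangement over $k$ and let $i,j\in\Z_{>0}$. Then
\[ \cala\ \red\ Z(v(v-u^{i+j}))\cup\bigcup_B B', \]
where $B$ runs through the binomial branches of $\cala$ different from $Z(u-v)$. If $B$ has slope $\theta$, then $B'$ is a binomial branch over $k$ of slope $\sigma_{i,j}(\theta)$, except that $B'$ may be $Z(u)$ when $\theta=1$.
\end{lemma}

\begin{proof}
Fix $N\geq c(\cala)$. We apply Corollary \ref{cor:crit} to $\psi:=\psi_{i,j,N}$. Inclusion \eqref{eq:discfold} takes care of the discriminant, of the axes and of $Z(u-v)$. Let $\gamma=(t^a,\mu t^b)$ normalize another branch $B$ of $\cala$, of slope $\theta=b/a$.

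If $a=b=1$, we leave $\gamma$ unchanged. The arc
\[\psi\circ\gamma=\left(\frac{i+j\mu^N}{i+j}\,t^N,\ \mu^{jN}t^{(i+j)N}\right)\]
lies in $Z(u)$ or in a binomial branch of slope $i+j$.

Assume that $b>a$. Consider the following system in the unknowns $X,Y$:
\[ i\,X^N+j\,\epsilon\,Y^N=i,\qquad X^iY^j=1. \]
For $\epsilon=0$ it has the solution $(1,1)$, at which its Jacobian determinant is $ijN\neq0$. Hence it has a holomorphic solution with $X(\epsilon),Y(\epsilon)=1+O(\epsilon)$. Substitute $\epsilon:=\mu^Nt^{(b-a)N}$ and put $\gamma':=(t^aX(\epsilon),\ \mu t^bY(\epsilon))$. Then $\gamma'\equiv\gamma \bmod t^N$, and
\[ \psi\circ\gamma'=\left(\frac{i}{i+j}\,t^{aN},\ \mu^{jN}t^{(ai+bj)N}\right). \]
This arc parametrizes a binomial branch over $k$ of slope $(ai+bj)/a=i+j\theta$.

If $b<a$, the same argument applies with the roles of $(u,i)$ and $(v,j)$ exchanged in the source. It gives the slope $(ai+bj)/b=i/\theta+j$.
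\end{proof}

For $n\geq1$ and a finite set $\Lambda\subset\C^*$, put
\[ \boxed{C_{n,\Lambda}}:=Z\Big(v\,(v-u^n)\prod_{\lambda\in\Lambda}(v-\lambda u^{n+1})\Big). \]

\begin{proposition}\label{prop:twoslopes}
Let $\Gamma$ be a curve defined over $k$. For every sufficiently large $n$, there is a finite set $\Lambda\subset k^*$ such that $\Gamma\red C_{n,\Lambda}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:binom}, we may assume that $\Gamma$ is a binomial arrangement over $k$. Let $\Theta$ be its set of slopes. In the first two steps below, we add $Z(u)$ to the outcome of Lemma \ref{lem:fold}, so as to get an arrangement again.

\medskip
{\bf Step 1: reduction to two slopes.} Assume that $|\Theta|\geq3$. By Lemma \ref{lem:dilate}, we may assume that $\Theta$ contains three slopes $\theta_-<1<\theta_+$. Choose $i,j\in\Z_{>0}$ such that
\[ i\,(1/\theta_--1)=j\,(\theta_+-1). \]
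Then $\sigma_{i,j}(\theta_-)=\sigma_{i,j}(\theta_+)$. As $i+j=\sigma_{i,j}(1)$, Lemma \ref{lem:fold} reduces $\Gamma$ to an arrangement whose slopes lie in $\sigma_{i,j}(\Theta)$. This set is smaller than $\Theta$. Iterating, and then adding branches and rescaling if needed, we arrive at $\Theta=\{1,r\}$ for some rational number $r>1$.

\medskip
{\bf Step 2: adjustment of their ratio.} Write $n=i+j$ with $i:=\lfloor n/2\rfloor$. For every sufficiently large $n$,
\[ r':=(1+1/i)(1+1/j)<r. \]
Choose $i_0,j_0\in\Z_{>0}$ with $i_0(r'-1)=j_0(r-r')$, which means that $(i_0+j_0r)/(i_0+j_0)=r'$. Lemma \ref{lem:fold} applied to $(i_0,j_0)$ gives an arrangement with two slopes, whose ratio is $r'$. By Lemma \ref{lem:dilate}, we may take them to be $i/(i+1)$ and $(j+1)/j$.

\medskip
{\bf Step 3: the last folding.} The function $\sigma_{i,j}$ sends both of these slopes to $i+j+1=n+1$, and neither of them equals $1$. By Lemma \ref{lem:fold}, the arrangement reduces to the union of $Z(v(v-u^n))$ and of binomial branches over $k$ of slope $n+1$. This is a curve $C_{n,\Lambda}$ with $\Lambda\subset k^*$.
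\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Descent of the field of definition}
\label{sec:descent}

In this section we prove that a cover branched along one of our curves is defined over the same algebraically closed field as that curve (see Proposition \ref{prop:descent}). For this, we realize the local covering as a piece of a global one, using a theorem of M. Hall on free groups.
\medskip

\begin{lemma}\label{lem:hall}
Let $\Pi$ be a finitely generated normal subgroup of a group $G$, such that $G/\Pi$ is free of finite rank. Let $G_0\subseteq G$ be a finitely generated subgroup containing $\Pi$, and let $H_0$ have finite index in $G_0$. Then $H_0=H\cap G_0$ for some subgroup $H$ of finite index in $G$.
\end{lemma}

\begin{proof}
Let $M$ be the intersection of all the subgroups of $\Pi$ whose index is that of $\Pi\cap H_0$. It is a characteristic subgroup of finite index of $\Pi$, contained in $H_0$. The group $G/M$ is an extension of a free group by a finite group. This extension splits, so $G/M$ has a free subgroup of finite index.

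By Hall's theorem \cite{H 49}, every finitely generated subgroup of a free group is an intersection of subgroups of finite index, that is, it is closed in the profinite topology. The same then holds in $G/M$, because a finitely generated subgroup is a finite union of cosets of its intersection with the free subgroup. We apply this to $H_0/M$. We get a subgroup $H\supseteq H_0$ of finite index in $G$ which avoids chosen representatives of the finitely many non-trivial cosets of $H_0$ in $G_0$. As $H\cap G_0$ is a union of cosets of $H_0$, it equals $H_0$.
\end{proof}

Let $W\in k[u,v]$ be square-free and monic in $v$ of degree $d\geq1$, with $W(0,v)=v^d$. Let $\Sigma\subset k$ consist of $0$ and of the roots of the discriminant of $W$ with respect to $v$. Put
\[ \boxed{U_W}:=\{(u,v)\in\C^2,\ u\notin\Sigma,\ W(u,v)\neq0\}. \]

\begin{proposition}\label{prop:descent}
Assume that $(S,s)$ has a finite morphism $\varphi$ branched along $Z(W)$. Then there is a connected finite \'etale cover $Y$ of $U_W$, defined over $k$, such that $(S,s)$ is isomorphic to the germ, at a point above the origin, of the normalization of the affine plane in the function field of $Y$. In particular, $(S,s)$ is defined over $k$.
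\end{proposition}

\begin{proof}
Choose a bidisk $\B=\{|u|<\varepsilon,\ |v|<\delta\}$ with the following properties:
\begin{itemize}
\item $\varphi$ has a finite representative $S\to\B$, unramified outside $Z(W)$, with $S$ normal and connected;
\item $0$ is the only point of $\Sigma$ in the disk $|u|<\varepsilon$;
\item for $|u|<\varepsilon$, all the roots of $W(u,\cdot)$ satisfy $|v|<\delta/2$.
\end{itemize}
The coordinate $u$ defines locally trivial fibrations $U_W\to\C\setminus\Sigma$ and $U_W\cap\B\to\{0<|u|<\varepsilon\}$. The inclusion of a fiber of the second one in the corresponding fiber of the first one is a homotopy equivalence. Let $\Pi$ be the fundamental group of these fibers. Both bases are aspherical, and the fundamental group of the punctured disk injects into the free group $\pi_1(\C\setminus\Sigma)$. By the homotopy exact sequences, $G_0:=\pi_1(U_W\cap\B)$ is a subgroup of $G:=\pi_1(U_W)$, and $\Pi\subseteq G_0\subseteq G$ satisfy the hypotheses of Lemma \ref{lem:hall}.

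As $S$ is normal and connected, $\varphi^{-1}(U_W\cap\B)$ is a connected covering of $U_W\cap\B$. It corresponds to a subgroup $H_0$ of finite index in $G_0$. Let $Y\to U_W$ be the covering associated to the subgroup $H$ of Lemma \ref{lem:hall}. Since $H\cap G_0=H_0$, one connected component of its restriction to $U_W\cap\B$ is isomorphic to $\varphi^{-1}(U_W\cap\B)$.

By the Riemann existence theorem, $Y\to U_W$ is algebraic. It is defined over $k$, because in characteristic zero the \'etale fundamental group is unchanged by an extension of algebraically closed base fields (see \cite[XII, 5.1 and XIII, 4.6]{SGA 1}). Let $X$ be the normalization of the affine plane over $k$ in the function field of this model. The associated complex space is normal and finite over $\C^2$. By the uniqueness in Theorem \ref{thm:GR}, one connected component of the preimage of $\B$ in it is isomorphic to $S$ over $\B$. The point which corresponds to $s$ lies above the origin, hence it is a $k$-point.
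\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Binomial discriminants and their initial Newton curves}
\label{sec:thmB}

In this section we prove Theorem B. Then we show that the morphisms which it provides are determined, up to finite ambiguity, by the invariant of \cite{GGP 22} and \cite{GBPP 24} (see Proposition \ref{prop:finite}).
\medskip

\begin{proof}[Proof of Theorem B]
Assume that $k=\C$ or that $(S,s)$ is defined over $k$. By Lemma \ref{lem:start}, there is a finite morphism branched along a curve $\Gamma$ defined over $k$. Propositions \ref{prop:twoslopes} and \ref{prop:compose} give, for every sufficiently large $n$, a finite morphism branched along a curve $C_{n,\Lambda}$ with $\Lambda\subset k^*$. The converse is Proposition \ref{prop:descent}, applied to the polynomial which defines $C_{n,\Lambda}$.
\end{proof}

Let $\eta$ be an equation of an effective divisor $\Delta$ on $(\C^2,0)$. Denote by $\boxed{\eta_{\mathcal N}}$ the sum of the terms of $\eta$ which lie on the compact faces of its Newton polygon. Up to a constant factor, it does not depend on the choice of $\eta$. Its divisor in $\C^2$ is the {\bf initial Newton curve} of $\Delta$.

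Let us call a finite morphism {\bf binomial} if every branch of its discriminant is of the form $Z(v-\lambda u^m)$, with $\lambda\in\C$ and $m\geq1$. The morphisms of Theorem B are binomial.

\begin{proposition}\label{prop:finite}
Up to isomorphisms of the source, there are only finitely many binomial morphisms from normal surface singularities whose discriminant divisors have a given initial Newton curve.
\end{proposition}

\begin{proof}
Let $\varphi=(f,g)$ be binomial. Then $\Delta_\varphi$ has an equation
\[ \eta=v^{e_0}\prod_{m\geq1}\ \prod_{\lambda\neq0}(v-\lambda u^m)^{e_{m,\lambda}}. \]
The exponent $e_0$ is that of the highest power of $v$ dividing $\eta_{\mathcal N}$. For the weights $(1,m)$, the series $\eta$ and the polynomial $\eta_{\mathcal N}$ have the same initial form, which is a monomial times $\prod_\lambda(v-\lambda u^m)^{e_{m,\lambda}}$. So the initial Newton curve determines $\Delta_\varphi$.

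The function $f=\varphi^*u$ is reduced, because $Z(u)$ is not a branch of $\Delta_\varphi$. In this situation, L\^e's formula (see \cite[Theorem B]{GBPP 24}, applied to the function $u$) states that
\[ \Delta_\varphi\cdot Z(u)=\mu(f)-1+\deg(\varphi), \]
where $\mu(f)\geq0$ is the Milnor number of $f$. Hence $\Delta_\varphi$ bounds $\deg(\varphi)$. The local fundamental group of the complement of $|\Delta_\varphi|$ is finitely generated, so it has finitely many subgroups of bounded index. We conclude by Theorem \ref{thm:GR}.
\end{proof}

The following known fact will be needed in Sections \ref{sec:thmC} and \ref{sec:thmA}. It follows quickly from Theorem B.

\begin{lemma}\label{lem:arithlink}
Every normal surface singularity has the same oriented link as one defined over $\Qb$.
\end{lemma}

\begin{proof}
Choose a finite morphism branched along $C_{n,\Lambda}$, and a set $\Lambda'\subset\Q^*$ of the same cardinality as $\Lambda$. The curves $C_{n,\Lambda}$ and $C_{n,\Lambda'}$ belong to an equisingular family, so their links are isotopic. Transport the covering along the isotopy and apply Theorem \ref{thm:GR}. We get a singularity with the same oriented link, and with a finite morphism branched along $C_{n,\Lambda'}$. By Theorem B, it is defined over $\Qb$.
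\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-existence of a universal branch curve}
\label{sec:thmC}

In this section we prove Theorem C. The idea is that a finite morphism cannot increase the {\em angular distance} between valuations, introduced by Gignac and Ruggiero \cite{GiR 21}. We prove directly the case that we need (see Proposition \ref{prop:close}), using Jung's method of resolution.
\medskip

For $m\geq1$, let $\boxed{\calg_m}$ be the weighted dual graph of a chain of smooth curves $E_1,\dots,E_{m+1}$, in which:
\begin{itemize}
\item $E_i^2=-2$ for $i\leq m$, and $E_{m+1}^2=-1$;
\item $E_m$ and $E_{m+1}$ have genus $1$, and the other curves are rational.
\end{itemize}
Its intersection matrix is that of $m+1$ successive blow ups along a smooth branch, so it is negative definite. By Grauert's contraction theorem \cite{G 62}, $\calg_m$ is the graph of a resolution of a normal surface singularity. This resolution is minimal, as it contains no rational $(-1)$-curve. By Neumann's theorem \cite{N 81}, the oriented link determines the graph of the minimal good resolution. Lemma \ref{lem:arithlink} therefore provides a singularity $\boxed{S_m}$ defined over $\Qb$ with graph $\calg_m$.

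We denote by $\boxed{\ord_E}$ the order of vanishing along an exceptional curve $E$.

\begin{proposition}\label{prop:close}
Assume that $(S,s)$ has resolution graph $\calg_m$ and admits a finite morphism $\varphi$ branched along $C$. Let $\pi:V\to(\C^2,0)$ be a non-trivial composition of point blow ups such that $D:=\pi^{-1}(C\cup\{0\})$ has simple normal crossings. Then there are two distinct exceptional curves $F,F'$ of $\pi$ and a constant $\rho>0$ such that
\[ \rho\ \leq\ \frac{\ord_{F'}(h)}{\ord_F(h)}\ \leq\ \Big(1+\frac1m\Big)\rho \]
for every non-zero $h\in\C\{u,v\}$ vanishing at the origin.
\end{proposition}

\begin{proof}
Let $X$ be the normalization of the closure of $S\setminus\{s\}$ in $S\times_{\C^2}V$. The morphism $X\to V$ is finite, and unramified outside $D$. We use the classical local description of such covers (see \cite[Section III.5]{BHPV 04}). At each point of $X$, the preimage of each local branch of $D$ is irreducible. Moreover, the minimal resolution $\tilde X\to X$ contracts only rational curves.

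The surface $\tilde X$ is a resolution of $(S,s)$, so it is obtained from the minimal one by blowing up points. Choose coordinates $(x,y)$ at the point $E_m\cap E_{m+1}$ of the minimal resolution, with $E_m=\{x=0\}$ and $E_{m+1}=\{y=0\}$. The dual graph of $\tilde X$ is a tree. The curves lying strictly between $E_m$ and $E_{m+1}$ in this tree are created by successive blow ups of crossing points above $E_m\cap E_{m+1}$. Hence all the curves of the path from $E_m$ to $E_{m+1}$ define monomial valuations in $(x,y)$.

Having genus $1$, the curves $E_m$ and $E_{m+1}$ are not contracted in $X$. Let $E'$ be the first curve after $E_m$ on this path which is not contracted in $X$. The images of $E_m$ and $E'$ in $X$ are distinct compact curves with a common point. By the local description at that point, they are mapped onto two {\em distinct} exceptional curves $F$ and $F'$ of $\pi$. The valuations $\ord_{E_m}\circ\varphi^*$ and $\ord_{E'}\circ\varphi^*$ are positive multiples of $\ord_F$ and $\ord_{F'}$. Let $a:=\ord_{E'}(x)$ and $b:=\ord_{E'}(y)$. It remains to prove that
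\begin{equation}\label{eq:close}
 (a+b)\,\ord_{E_m}(\xi)\ \leq\ \ord_{E'}(\xi)\ \leq\ (a+b)\Big(1+\frac1m\Big)\ord_{E_m}(\xi)
\end{equation}
for every non-zero $\xi\in\calo_{S,s}$ vanishing at $s$.

Put $o_i:=\ord_{E_i}(\xi)$ and $o_0:=0$. On the minimal resolution, the strict transform of the divisor of $\xi$ has intersection number $2o_i-o_{i-1}-o_{i+1}$ with $E_i$ for $i\leq m$, and $o_{m+1}-o_m$ with $E_{m+1}$. These numbers are non-negative. Thus the sequence $(o_i)$ is concave, and
\begin{equation}\label{eq:concave}
 o_m\leq o_{m+1}\leq(1+1/m)\,o_m .
\end{equation}
Write $\xi=x^{o_m}y^{o_{m+1}}\tilde\xi$. The order of $\tilde\xi(x,0)$ is at most the intersection number $o_{m+1}-o_m$. So $\xi$ contains a monomial $x^cy^{o_{m+1}}$ with $c\leq o_{m+1}$. As $\ord_{E'}$ is monomial, we get
\[ a\,o_m+b\,o_{m+1}\ \leq\ \ord_{E'}(\xi)\ \leq\ (a+b)\,o_{m+1}. \]
Together with \eqref{eq:concave}, this gives \eqref{eq:close}.
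\end{proof}

\begin{proof}[Proof of Theorem C]
{\em (1).} Fix $\pi$ as in Proposition \ref{prop:close}. Distinct exceptional curves $F,F'$ define non-proportional valuations, so the quotient $\ord_{F'}(h)/\ord_F(h)$ takes at least two values. As there are finitely many pairs $(F,F')$, Proposition \ref{prop:close} bounds $m$ in terms of $C$.

{\em (2).} The curve $C_{n,\Lambda}$ is resolved by blowing up $n+1$ successive points of $Z(v)$. The exceptional curves $F_1,\dots,F_{n+1}$ satisfy $\ord_{F_i}(u)=1$ and $\ord_{F_i}(v)=i$. Apply Proposition \ref{prop:close} to $h=u$ and $h=v$. We get $j/i\leq1+1/m$ for some $1\leq i<j\leq n+1$. As $j/i\geq1+1/n$, this gives $n\geq m$.

{\em (3).} In suitable coordinates, a union of two smooth branches is the germ of an affine curve $C=\{v(v-u^r)=0\}$. This curve is invariant under the action $\tau\cdot(u,v)=(\tau u,\tau^rv)$ of $\C^*$. The local fundamental group of its complement is that of $\C^2\setminus C$. So a finite morphism branched along $C$ is the germ of a finite cover of $\C^2$, with normal source. After replacing $\tau$ by a suitable power, the action lifts to this cover, and all its orbits tend to $s$ as $\tau\to0$. By Orlik and Wagreich \cite{OW 71}, a singularity with such an action has a resolution with at most one non-rational exceptional curve. But every resolution of $S_m$ contains two of them.
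\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a single branch}
\label{sec:onebranch}

In this section we reduce certain explicit arrangements to the branches $K_l$ (see Proposition \ref{prop:onebranch}). This is needed only for the last two conditions of Theorem A. We construct a morphism whose discriminant is supported on $K_l$, and we locate three branches in the preimage of $K_l$.
\medskip

For $n\geq1$, consider the binomial arrangement
\[ \boxed{\cala_n}:=Z\big(uv(u-v)(u^{n+1}-v^n)\big), \]
whose slopes are $1$ and $1+1/n$. For odd $l\geq1$, let $\boxed{K_l}$ be the image of the arc $(t^4,t^{6l}+t^{6l+1})$.

\begin{proposition}\label{prop:onebranch}
For every odd $l\geq1$, one has $\cala_{2l+1}\red K_l$.
\end{proposition}

\begin{proof}
Put $e:=2l+1$.

\medskip
{\bf Step 1: a morphism branched along $K_l$.} For $q\in\{6l,6l+1\}$, let $T_q(z)$ be the Taylor polynomial of degree $2l$ of $(1+z)^{q/4}$. Comparing coefficients, one gets
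\begin{equation}\label{eq:taylor}
 4(1+z)T_q'(z)-q\,T_q(z)=c_q\,z^{2l},\qquad c_q:=(8l-q)\binom{q/4}{2l}.
\end{equation}
As $3l/2$ is not an integer, no binomial coefficient $\binom{3l/2}{r}$ vanishes. In particular $c_{6l}\neq0$, and \eqref{eq:taylor} shows that $T_{6l}(-1)\neq0$. Put $z:=v/u^3$ and
\[ P:=u^4(1+z)=u^4+uv,\qquad Q:=u^{6l}\,T_{6l}(z)+u^{6l+1}\,T_{6l+1}(z). \]
Both are polynomials in $(u,v)$. The polynomial $Q$ does not vanish identically on either branch $u=0$ or $v=-u^3$ of $Z(P)$. So $\psi:=(P,Q)$ is finite. Using \eqref{eq:taylor} and $du\wedge dv=u^3\,du\wedge dz$, we find
\[ dP\wedge dQ=(c_{6l}+c_{6l+1}u)\,v^{2l}\,du\wedge dv. \]
Thus the critical locus of $\psi$ is $Z(v)$. As $\psi(t,0)=(t^4,t^{6l}+t^{6l+1})$, its image is $K_l$.

\medskip
{\bf Step 2: two more branches above $K_l$.} Let $w=w(z)$ be a local determination of $(1+z)^{1/4}$. The morphism $\psi$ sends $(u,zu^3)$ to the point of $K_l$ with parameter $t=uw$ whenever
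\begin{equation}\label{eq:preimage}
 \big(T_{6l}(z)-w^{6l}\big)+u\,\big(T_{6l+1}(z)-w^{6l+1}\big)=0 .
\end{equation}

First work near $z=0$, with $w(0)=-1$. The first bracket has order exactly $e$ in $z$, and the second one takes the value $2$ at $z=0$. So \eqref{eq:preimage} expresses $u$ as a series of order $e$ in $z$. This gives an arc $\delta$ of orders $(e,3e+1)$ which $\psi$ sends into $K_l$.

Next, the polynomial $T_{6l}(z)^2-(1+z)^{3l}$ has degree $4l$, and it vanishes at $0$ to order exactly $e<4l$. So it has a root $\zeta\neq0$. Moreover $\zeta\neq-1$, since $T_{6l}(-1)\neq0$. Multiplying $w$ by $\sqrt{-1}$ changes the sign of $w^{6l}$. Hence we may choose $w$ near $\zeta$ so that $w(\zeta)^{6l}=T_{6l}(\zeta)$. By \eqref{eq:taylor}, the derivative of $T_{6l}/w^{6l}$ is $c_{6l}z^{2l}/(4(1+z)w^{6l})$, which does not vanish at $\zeta$. So \eqref{eq:preimage} has a holomorphic solution $z=z(u)$ with $z(0)=\zeta$, and $\psi$ sends the branch $v=u^3z(u)$ into $K_l$.

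Take $u\,z(u)^{1/3}$ as a new first coordinate in the source. This does not change the orders of arcs. We have proved that
\[ \Gamma_1:=Z(v(v-u^3))\cup\mathrm{Im}(\delta)\ \red\ K_l, \]
for some arc $\delta=(\delta_1,\delta_2)$ of orders $(e,3e+1)$.

\medskip
{\bf Step 3: reduction of $\cala_e$ to $\Gamma_1$.} The series $\delta_2/\delta_1^3$ has order $1$. So there is a series $y(t)$ of order $1$ with $y(3-y)^2/4=\delta_2/\delta_1^3$. The arc $\delta':=(\delta_1(3-y)/2,\ \delta_1y)$ has orders $(e,e+1)$, and the morphism $\psi_{2,1,1}=((2u+v)/3,\ u^2v)$ sends it to $\delta$. By \eqref{eq:discfold},
\[ \Gamma_2:=Z(uv(u-v))\cup\mathrm{Im}(\delta')\ \red\ \Gamma_1 . \]
After a homothety of $\C^2$ and a change of parameter, we may assume that $\delta'=(t^e,\ t^{e+1}\omega(t))$ with $\omega(0)=1$.

Fix $N\geq c(\cala_e)$. The morphism $(u^N,v^N)$ is branched along $Z(uv)$ and sends $Z(uv(u-v))$ to itself. The arc $(t^e,\ t^{e+1}\omega(t^N)^{1/N})$ is congruent modulo $t^N$ to the normalization $(t^e,t^{e+1})$ of the remaining branch of $\cala_e$, and it is sent to $\delta'(t^N)$. By Corollary \ref{cor:crit}, $\cala_e\red\Gamma_2$. We conclude by transitivity.
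\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Belyi theorem and its consequences}
\label{sec:thmA}

In this section we eliminate the parameters $\Lambda$ when they are algebraic numbers (see Lemma \ref{lem:belyistep}). This gives a Belyi theorem for plane curves (see Theorem \ref{thm:plane}), from which we deduce Theorem A. We end with the consequences announced in the introduction.
\medskip

We need the following statement, which is the heart of Belyi's original proof \cite{B 79} (see also the exposition \cite{K 04}):

\begin{theorem}\label{thm:belyi}
For every finite set $\Sigma\subset\Qb$, there is a non-constant polynomial $\beta\in\Q[z]$ which sends $\Sigma$ and all the roots of $\beta'$ into $\{0,1\}$.
\end{theorem}

\begin{lemma}\label{lem:belyistep}
If $\Lambda\subset\Qb^*$, then $C_{n,\Lambda}\red\cala_n$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:belyi} to $\Lambda\cup\{0\}$, and let $d:=\deg\beta$. The polynomial $\omega(u):=u^d\beta(1/u)$ is a unit of $\C\{u\}$. Define $\psi:=(P,Q)$ by
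\[ P:=\frac{u^d}{\omega(u)},\qquad Q:=\frac{u^{(n+1)d}\,\beta(v/u^{n+1})}{\omega(u)^{n+1}}. \]
It is a holomorphic germ. It is finite, because $Z(P)=Z(u)$ and $Q(0,v)$ is a non-zero multiple of $v^d$. Its critical locus is contained in the union of $Z(u)$ and of the branches $v=\xi u^{n+1}$ with $\beta'(\xi)=0$.

On any branch $v=\xi u^{n+1}$, we have $Q=\beta(\xi)P^{n+1}$. Here $\beta(\xi)\in\{0,1\}$ if $\xi\in\Lambda\cup\{0\}$ or if $\beta'(\xi)=0$. On the branch $v=u^n$, we have $Q=P^n$. Therefore $C_{n,\Lambda}\red Z(u)\cup C_n$. Finally, the morphism $(u^n,v)$ shows that $Z(u)\cup C_n\red\cala_n$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $\Gamma$ be a curve defined over $\Qb$. Then $\Gamma\red C_n$ for every sufficiently large $n$, and $\Gamma\red K_l$ for every sufficiently large odd $l$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:twoslopes} and Lemma \ref{lem:belyistep}, $\Gamma\red\cala_n$ for every sufficiently large $n$. The second statement follows from Proposition \ref{prop:onebranch}.

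For the first one, apply Lemma \ref{lem:fold} to $\cala_n$ with $(i,j)=(1,n)$. The only binomial branch of $\cala_n$ other than $Z(u-v)$ has slope $1+1/n$, and $\sigma_{1,n}(1+1/n)=n+2$. Hence
\[ \cala_n\ \red\ Z\big(v(v-u^{n+1})(v-\lambda u^{n+2})\big)\]
for some $\lambda\neq0$. By Lemma \ref{lem:rigid}, the last curve is isomorphic to $C_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Condition (1) implies (3) and (5), by Lemma \ref{lem:start}, Theorem \ref{thm:plane} and Proposition \ref{prop:compose}. Clearly, (3) implies (2) and (5) implies (4). Each of (2) and (4) implies (1), by Proposition \ref{prop:descent} with $k=\Qb$. Indeed, the curves $C_n$ and $K_l$ are defined by the polynomials
\[ v(v-u^n)(v-u^{n+1})\qquad\mbox{and}\qquad\prod_{\tau^4=u}\big(v-\tau^{6l}-\tau^{6l+1}\big)\]
of $\Z[u,v]$. Both are square-free and monic in $v$, and they become powers of $v$ for $u=0$.
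\end{proof}

Identify the moduli space of five distinct ordered points of the projective line with
\[ \boxed{M_{0,5}}:=\{(t,z)\in\C^2,\ \ t\neq0,1,\ \ z\neq0,1,t\}. \]

\begin{corollary}\label{cor:M05}
A normal surface singularity is defined over $\Qb$ if and only if, for some $n\geq1$ and some connected finite \'etale cover $Y$ of $M_{0,5}$, it is isomorphic to a germ of the normalization of $\mathrm{Spec}\,\C[t,t^nz]$ in the function field of $Y$, at a point above the origin.
\end{corollary}

\begin{proof}
For $W=v(v-u^n)(v-u^{n+1})$, the map $(t,z)\mapsto(t,t^nz)$ is an isomorphism from $M_{0,5}$ to $U_W$. So the condition is necessary, by Theorem A and Proposition \ref{prop:descent}. It is sufficient because $Y$ is defined over $\Qb$, as in the proof of that proposition.
\end{proof}

\begin{corollary}\label{cor:links}
The link of any normal surface singularity is a cover of the $3$-sphere branched along the link of $C_n$, for every sufficiently large $n$. It is also a cover branched along the iterated torus knot associated to $K_l$, for every sufficiently large odd $l$. By contrast, there is no curve $C$ such that every oriented link of normal surface singularity is an orientation-preserving cover branched along the link of $C$.
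\end{corollary}

\begin{proof}
The first two statements follow from Lemma \ref{lem:arithlink} and Theorem A. For the last one, assume that the link of $S_m$ is such a cover. By Theorem \ref{thm:GR}, it is the link of a singularity with a finite morphism branched along $C$. By Neumann's theorem, this singularity has graph $\calg_m$. Then Proposition \ref{prop:close} bounds $m$, as in the proof of Theorem C (1).
\end{proof}

\begin{remark}\label{rem:dessins}
The braid monodromy of $C_n$ with respect to $u$ consists of $n$ full twists on three strands and of one more full twist on two of them. By the Zariski--van Kampen theorem, the local fundamental group of its complement is
\[ \big\langle\, a,b,c \ \big|\ [(abc)^n,\,c]=[(abc)^nab,\,a]=1\,\big\rangle . \]
Thus, by Theorems \ref{thm:GR} and A, an integer $n\geq1$ and three permutations of a finite set which act transitively and satisfy these two relations determine a normal surface singularity defined over $\Qb$. Every such singularity arises in this way. These data play for surface singularities the role which {\em dessins d'enfants} play for projective curves.
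\end{remark}

\end{document}
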